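\documentclass[12pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\def\HG{\widehat{\Gamma}}

\title{AP knots, hidden symmetries and a cubical orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boileau, Boyer, Cebanu and Walsh proved that an AP knot whose complement covers a reflection orbifold is the figure-eight knot or a dodecahedral knot, as predicted by the Neumann--Reid conjecture on hidden symmetries. We carry their classification beyond reflection orbifolds and find that the conjecture is false for AP knots. We determine all knot complements commensurable with a certain hyperbolic Coxeter cube. Up to mirror image there are exactly six. All six are AP knots with hidden symmetries, and three are achiral. Their minimal orientable orbifold is of a type which Boileau, Boyer, Cebanu and Walsh conjectured is never covered by a knot complement. The proofs use no machine computation.
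\end{abstract}

\section{Introduction}

Two hyperbolic $3$-orbifolds are \emph{commensurable} if they have a common finite cover. By Reid \cite{Re}, the figure-eight knot is the only knot in $S^3$ with arithmetic complement. For any other hyperbolic knot $K$, a theorem of Margulis \cite{Mar} provides an orbifold $\O_{full}(K)$ which is covered by everything commensurable with $S^3\setminus K$. We write $\O_{min}(K)$ for the smallest orientable orbifold in the class.

A \emph{hidden symmetry} of $K$ is an isometry between finite covers of $S^3\setminus K$ that does not come from an isometry of $S^3\setminus K$. A non-arithmetic knot has one exactly when the cusp cross section of $\O_{min}(K)$ is a Euclidean turnover \cite[Proposition 9.1]{NR}. For many years the only known examples were the figure-eight knot and the two dodecahedral knots of \cite{AR}.

\begin{conjecture}[Neumann--Reid]\label{conj:NR}
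No other hyperbolic knot in $S^3$ has hidden symmetries.
\end{conjecture}

Boileau, Boyer, Cebanu and Walsh \cite{BBCW} studied this conjecture for \emph{AP knots}. These are the knots for which every closed essential surface in the exterior carries an essential loop homotopic into the boundary torus. If the loop can always be chosen homotopic to a meridian, the knot is an \emph{APM knot}. Small, alternating, almost alternating and Montesinos knots are APM knots; see \cite{Me, Ad}. The main theorem of \cite{BBCW} is the following.

\begin{theorem}[{\cite[Theorem 1.2]{BBCW}}]\label{t:BBCW}
A hyperbolic AP knot whose complement covers a reflection orbifold is the figure-eight knot or a dodecahedral knot, and the orbifold is tetrahedral.
\end{theorem}

The same authors considered the weaker hypothesis that $\O_{min}(K)$ admits a reflection. For a non-arithmetic AP knot they showed that $\O_{min}(K)$ is then tetrahedral or of one of three further types, called $Y333$, $Y244$ and $XO$ \cite[Corollary 3.3, Theorem 1.9]{BBCW}. They conjectured that no knot complement covers an orbifold of these three types \cite[Conjecture 1.11]{BBCW}. Hoffman's theorem that the cusp $S^2(2,4,4)$ never occurs \cite[Theorem 1.1]{Ho3} confirms this for $Y244$.

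DeBlois, Gharagozlou and Hoffman \cite{DGH} have since disproved Conjecture \ref{conj:NR}. A computer search led them to four knots whose complements cover the reflection orbifolds of prisms. These complements contain closed embedded totally geodesic surfaces, so the knots are not AP. Thus the AP hypothesis in Theorem \ref{t:BBCW} is necessary. As far as we know, it has remained open whether the other hypothesis can be relaxed to the existence of hidden symmetries, that is, whether Conjecture \ref{conj:NR} holds for AP knots. We show that it does not.

Let $Q\subset\HH^3$ be the combinatorial cube with one ideal vertex and the following dihedral angles: $\pi/3$ along the three edges at the ideal vertex, $\pi/2$ along the three edges at the opposite vertex, and alternately $\pi/2$ and $\pi/3$ around the remaining hexagon of edges. It has a rotational symmetry of order $3$. Let $\HG$ be the group generated by this rotation and the reflections in the faces of $Q$. Let $\Gamma$ be its orientation-preserving subgroup, and put $\O=\HH^3/\Gamma$. The orbifold $\O$ admits a reflection, has cusp cross section $S^2(3,3,3)$, and is of type $XO$ (see \S\ref{s:reflection}).

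\begin{theorem}\label{t:main}
Up to mirror image, exactly six knots in $S^3$ have complement commensurable with $\O$. Exactly three of them are achiral. If $K$ is any of the six, then

\noindent $(1)$ $K$ is non-arithmetic, $\O_{min}(K)=\O$, and the cover $S^3\setminus K\to\O$ has degree $24$;

\noindent $(2)$ $K$ has hidden symmetries and is neither the figure-eight knot nor a dodecahedral knot;

\noindent $(3)$ $K$ is an APM knot, and hence an AP knot.
\end{theorem}

\begin{corollary}\label{c:main}
The Neumann--Reid conjecture is false for AP knots, and even for achiral APM knots. Conjecture $1.11$ of \cite{BBCW} is also false. \qed
\end{corollary}

In particular, one cannot replace ``covers a reflection orbifold'' in Theorem \ref{t:BBCW} by ``covers an orbifold which admits a reflection''. Nor can one replace $S^2(2,3,6)$ by $S^2(3,3,3)$ in the statement about achiral AP knots in \cite[Corollary 1.4]{BBCW}. The rigid cusp conjecture \cite[Conjecture 1.3]{BBCW}, disproved in general in \cite{DGH}, fails for AP knots too, as does the conjectured bound of three knot complements per commensurability class \cite[Conjecture 5.2]{RW}.

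Combining Theorem \ref{t:main} with the results of \cite{BBCW} and \cite{Ho3} gives the following extension of Theorem \ref{t:BBCW}. Here $\O_5$ denotes the orbifold obtained from $\O$ by changing the label on its only compact singular edge of order $3$ to $5$.

\begin{theorem}\label{t:reflection}
Let $K$ be a non-arithmetic hyperbolic AP knot such that $\O_{min}(K)$ admits a reflection. Then $K$ is a dodecahedral knot or one of the six knots of Theorem \ref{t:main}, unless $\O_{min}(K)$ is $\O_5$ or one of the four orbifolds of type $Y333$.
\end{theorem}

We have not decided whether these last five orbifolds occur. We also leave the following open.

\begin{question}
Are there infinitely many AP knots with hidden symmetries? Is there a small one other than the figure-eight knot?
\end{question}

In \S\ref{s:cube} we describe $\Gamma$ and show that the meridian of a knot group contained in it is a shortest cusp translation. In \S\ref{s:covers} we see that this forces the permutation action on the cosets, which allows us to list the covers with no prior bound on their degree. The strategy of first locating the meridians and then reconstructing the knot group goes back to Reid \cite{Re} and Hoffman \cite{Ho2}, and covers are also described by permutations in \cite{DGH}. In \S\ref{s:AP} we prove the APM property, the analogue for our knots of Menasco's meridian lemma \cite{Me}, using actions on trees. Theorem \ref{t:reflection} is deduced in \S\ref{s:reflection}.

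\section{A cubical orbifold}\label{s:cube}

We work in the upper half-space model. Set
\[
\zeta=e^{-2\pi i/3},\qquad \lambda=\frac{\sqrt3+\sqrt7}{2},\qquad z_0=\frac1{\sqrt3},
\]
so that $\lambda^2-\sqrt3\,\lambda=1$. The rotation $a(z)=\zeta(z-\lambda)$ preserves the equilateral triangle with vertices $0$, $\lambda$, $\lambda e^{\pi i/3}$. Consider the region lying over this triangle and outside the unit hemispheres centred at $z_0$, $a(z_0)$ and $a^2(z_0)$.

The squared distance between two of the centres is $\lambda^2-\sqrt3\,\lambda+1=2$, so the hemispheres are mutually orthogonal. The points of the triangle whose nearest centre is $z_0$ form a quadrilateral with a corner at $0$. Its vertices have squared distances $1/3$, $4/7$, $2/3$, $4/7$ from $z_0$, so it lies beneath the hemisphere centred at $z_0$. The two sides of the triangle through $0$ are at distances $0$ and $1/2$ from $z_0$, so the walls over them meet that hemisphere at angles $\pi/2$ and $\pi/3$. Our region is therefore the cube $Q$.

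Let $r$ be the reflection in the wall over the real axis and $r'$ the reflection in the hemisphere centred at $z_0$. Put $b=ra^{-1}r$, $c=(ab)^{-1}$ and $u=rr'$. Explicitly,
\[
b(z)=\zeta z+\lambda,\qquad c(z)=\zeta z,\qquad u(z)=z_0+\frac1{z-z_0}.
\]
The stabiliser of $\infty$ in $\HG$ is $\langle a,r\rangle$. In $\Gamma$ it is the $(3,3,3)$ triangle group $\Gamma_\infty=\langle a,b,c\rangle$, whose translations form the lattice $\lambda\Z[\zeta]$. One of the six shortest translations is
\[
\mu=ac^{-1}.
\]
Conjugation by $r$ acts on $\Gamma$ by
\begin{equation}\label{e:mirror}
a\mapsto b^{-1},\qquad b\mapsto a^{-1},\qquad c\mapsto c^{-1},\qquad u\mapsto u.
\end{equation}

\begin{lemma}\label{l:presentation}
The group $\Gamma$ has the presentation
\[
\langle a,b,c,u\mid a^3=b^3=c^3=abc=u^2=(cu)^3=(aubu)^2=1\rangle .
\]
Every element of finite order is conjugate to a power of $a$, $b$, $c$, $u$, $cu$ or $aubu$.
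\end{lemma}

\begin{proof}
The group $\HG$ is the semidirect product of the Coxeter group of $Q$ with $\langle a\rangle$. Hence it is generated by $a,r,r'$, with defining relators
\[
a^3,\quad r^2,\quad r'^2,\quad (rara^{-1})^3,\quad (rr')^2,\quad (ara^{-1}r')^3,\quad (ar'a^{-1}r')^2.
\]
Here $rara^{-1}=c$, $\ r(ara^{-1}r')r=cu$ and $ar'a^{-1}r'=aubu$. The formulas (\ref{e:mirror}) define an involution of the abstract group in the statement, and these identities show that its extension by that involution is $\HG$. This gives the presentation.

The stabiliser in $\HG$ of a point of $Q$ is generated by the reflections in the faces through it, together with $a$ if $a$ fixes it. So a rotation in $\HG$ is conjugate in $\HG$ to a power of $a$ or to a rotation about an edge of $Q$. The edges give $c$, $u$, $cu$ and $aubu$. Conjugating these five elements by $r$ adds only $b$ to the list, up to inversion and conjugacy in $\Gamma$.
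\end{proof}

\begin{lemma}\label{l:commensurator}
The group $\Gamma$ is non-arithmetic, and its commensurator in $\mathrm{Isom}(\HH^3)$ is $\HG$.
\end{lemma}

\begin{proof}
Let $t(z)=z+\lambda$. The trace of $tutu$ is $\pm(2+\lambda^2)=\pm(9+\sqrt{21})/2$, whose square is real and irrational. The invariant trace field of a non-cocompact arithmetic Kleinian group is imaginary quadratic \cite[Chapter 8]{MR}, so $\Gamma$ is non-arithmetic. Its commensurator $G$ is then discrete \cite{Mar}.

Let $\mathcal B$ be the horoball of points of height at least $1$. The union of the $\langle a,r\rangle$-translates of $Q$ contains $\mathcal B$, and its frontier touches $\mathcal B$ exactly over the set
\[
L=\lambda\Z[\zeta]+\{z_0,\zeta z_0,\zeta^2z_0\}.
\]
Hence the $\HG$-translates of $\mathcal B$ form a packing, whose points of tangency on $\mathcal B$ are the points over $L$. Since $\HG$ has one cusp, $G=\HG\, G_\infty$, where $G_\infty$ is the stabiliser of $\infty$. As $G_\infty$ preserves $\mathcal B$, the group $G$ preserves the packing. Thus $G_\infty$ acts on $L$ by Euclidean isometries.

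The set $L$ is a union of equilateral triples of side $1$, centred at the points of $\lambda\Z[\zeta]$. Points of different triples are at distance at least $\lambda-2/\sqrt3>1$, so $G_\infty$ permutes the triples. After composition with a translation in $\Gamma_\infty$, an element of $G_\infty$ preserves the triple centred at $0$, and so lies in $\langle c,r\rangle$. Therefore $G=\HG$.
\end{proof}

It follows that $S^3\setminus K$ is commensurable with $\O$ if and only if $S^3\setminus K\cong\HH^3/\Gamma_K$ for some $\Gamma_K\le\Gamma$ of finite index. In that case $\Gamma=\Gamma_K\Gamma_\infty$, because a knot complement has one cusp. The congruence argument in the next lemma follows Hoffman \cite[Lemma 3.2]{Ho1}.

\begin{lemma}\label{l:meridian}
Let $\Gamma_K\le\Gamma$ be the group of a hyperbolic knot $K$. After conjugating $\Gamma_K$ by a power of $c$, the element $\mu$ is a meridian of $K$.
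\end{lemma}

\begin{proof}
In the coordinate $z-z_0$, the generators $t$, $c$, $u$ of $\Gamma$ are represented by
\[
\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
\begin{pmatrix}\zeta&(\zeta-1)/\sqrt3\\0&1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The number $\lambda$ is an algebraic integer and $(\zeta-1)/\sqrt3$ is a root of unity. So $\Gamma\le PGL_2(R)$ for the ring of integers $R$ of some number field.

A meridian fixing $\infty$ is translation by $\alpha\lambda$ for some non-zero $\alpha\in\Z[\zeta]$. Suppose that $\alpha$ is not a unit, and reduce modulo a maximal ideal of $R$ containing it. The meridian becomes trivial, and hence so does $\Gamma_K$. Then $\Gamma=\Gamma_K\Gamma_\infty$ has upper triangular image, which is false for $u$. So $\alpha$ is a unit of $\Z[\zeta]$, and the meridian is conjugate to $\mu^{\pm1}$ by a power of $c$.
\end{proof}

\section{Knot complements covering the cubical orbifold}\label{s:covers}

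\begin{definition}
An \textbf{admissible set} is a transitive right $\Gamma$-set $\Omega$ with torsion-free stabilisers, together with a function $\Omega\to\Z/3$, called the \textbf{index}, such that

\noindent $(1)$ each of $a$, $b$, $c$ raises the index by $1$;

\noindent $(2)$ $\mu$ fixes every element of index $0$.
\end{definition}

We do not assume that $\Omega$ is finite. Write $\Omega=H\backslash\Gamma$, and give $\gamma\in\Gamma$ the index of $H\gamma$. If $\gamma$ has index $0$, then $m_\gamma=\gamma\mu\gamma^{-1}$ lies in $H$. The elements of $\Gamma_\infty$ which preserve the index are the translations, so $m_\gamma$ depends only on the coset $\gamma\Gamma_\infty$. We use this to define $m_\gamma$ for all $\gamma\in\Gamma$. Then
\begin{equation}\label{e:equivariance}
m_{h\gamma p}=h\,m_\gamma\, h^{-1}\qquad(h\in H,\ p\in\Gamma_\infty).
\end{equation}
We call the elements $m_\gamma$ the \emph{meridians of $H$}.

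Suppose that $\Gamma_K\le\Gamma$ is a knot group, normalised as in Lemma \ref{l:meridian}. Every coset has the form $\Gamma_Kp$ with $p\in\Gamma_\infty$. Give it index $i$ if $p$ has linear part $\zeta^i$. This is well defined because $\Gamma_K\cap\Gamma_\infty$ consists of translations. Since $\mu\in\Gamma_K$ commutes with translations, $\Gamma_K\backslash\Gamma$ is admissible, and the $m_\gamma$ are the conjugates in $\Gamma_K$ of a meridian of $K$. Our task is therefore to classify the admissible sets.

Fix an admissible set $\Omega$. Call its elements \emph{darts}, the $c$-orbits \emph{vertices} and the $u$-orbits \emph{edges}. A vertex $V$ consists of darts $V_0,V_1,V_2$, where the subscript is the index. We write $V_iW_j$ for the edge $\{V_i,W_j\}$ and call it an $(i,j)$-\emph{edge}.

Define a permutation $V\mapsto V^+$ of the vertices, the \emph{successor map}, by $V_1a=V^+_2$, and denote its inverse by $V\mapsto V^-$. Condition (2) says that $V_0a=V_1$. Using $a^3=abc=1$ we find that
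\begin{equation}\label{e:action}
a: V_0\mapsto V_1\mapsto V_2^+\mapsto V_0,\qquad
b: V_1\mapsto V_2\mapsto V_0^-\mapsto V_1,\qquad
c: V_i\mapsto V_{i+1}.
\end{equation}
Put
\[
\rho=cu,\qquad s=b^{-1}ub .
\]
The group $\langle c,u\rangle\cong A_4$ acts freely on $\Omega$. We call its orbits \emph{tetrahedra}. The four vertices and six edges of a tetrahedron form a complete graph, and its four $\rho$-orbits run around the four triangles. We call these orbits \emph{faces} and write them as $(\xi,\xi\rho,\xi\rho^2)$.

The element $s\rho=b^{-1}ua^{-1}u$ is conjugate to $(aubu)^{-1}$, so the last relation of Lemma \ref{l:presentation} is equivalent to
\begin{equation}\label{e:reverse}
\rho s=s\rho^{-1}.
\end{equation}
In other words, the involution $s$ carries faces to faces and reverses their cyclic order. By definition, $s$ exchanges $\xi$ and $\eta$ if and only if $\{\xi b^{-1},\eta b^{-1}\}$ is an edge. We use this repeatedly, together with
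\[
V_0b^{-1}=V_2^+,\qquad V_1b^{-1}=V_0^-,\qquad V_2b^{-1}=V_1 .
\]

The \emph{mirror} of $\Omega$ is obtained by twisting the action by (\ref{e:mirror}) and exchanging the indices $0$ and $2$. By (\ref{e:action}) it is admissible. It has the same vertices and edges as $\Omega$, and the inverse successor map.

\begin{lemma}\label{l:no11}
Every tetrahedron with a $(0,2)$-edge has a $(1,1)$-edge. Moreover, $\Omega$ contains a $(1,1)$-edge.
\end{lemma}

\begin{proof}
Consider a tetrahedron with no $(1,1)$-edge, and send each of its vertices $V$ to the vertex of $V_1u$. This self-map of a four-element set has no fixed point and no $2$-cycle. So it has a $3$-cycle or is a $4$-cycle.

Suppose that it has a $3$-cycle. The face bounded by this cycle has the form $(A_0,B_0,C_0)$ or $(A_1,B_1,C_1)$. Passing to the mirror if necessary, assume the former, and let $D$ be the fourth vertex. After renaming $A,B,C$ cyclically, the edges are
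\[
A_1B_0,\quad B_1C_0,\quad C_1A_0,\quad A_2D_0,\quad B_2D_1,\quad C_2D_2,
\]
and the other faces are $(A_1,D_0,B_2)$, $(B_1,D_1,C_2)$, $(C_1,D_2,A_2)$. We have $D_2s=B_0^-$ and $A_2s=B_1^+$. Since $A_2=D_2\rho$, equation (\ref{e:reverse}) gives $B_1^+\rho=B_0^-$. Thus $B_2^+B_0^-$ is an edge, which means that $B_0s=B_1$. Applying (\ref{e:reverse}) again gives $C_0s=B_1\rho^{-1}=C_2$. But $C_2s=A_1^+$ has index $1$, a contradiction.

So the map is a $4$-cycle $A\mapsto B\mapsto C\mapsto D\mapsto A$. Passing to the mirror if necessary, assume that $A_1B_0$ is an edge. The face $(A_0,B_0,C_i)$ gives edges $B_1C_i$ and $C_{i+1}A_0$. As $C_1$ is joined to $D$, we must have $i=2$. In the same way the face $(B_1,D_{i'},C_1)$ gives edges $B_2D_{i'}$ and $D_{i'+1}C_1$, and $i'=2$. So the edges are
\[
A_1B_0,\quad B_1C_2,\quad C_1D_0,\quad D_1A_2,\quad A_0C_0,\quad B_2D_2 .
\]
This tetrahedron is isomorphic to its mirror and has no $(0,2)$-edge. The first assertion follows.

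Finally, suppose that every tetrahedron has this form. Then every face has indices $0,0,2$ or $1,1,2$. Since $C_2s=D_1^+$, the involution $s$ takes $(A_0,B_0,C_2)$ to a face with two darts of index $1$. It therefore exchanges $A_0$ or $B_0$ with a dart of index $1$. This produces a $(0,2)$-edge, a contradiction.
\end{proof}

Now consider a tetrahedron with an edge $X_1Y_1$. Name its other vertices so that $X_0u=W_j$ and $Y_0u=Z_l$. Its edges and faces are then
\begin{gather}
X_1Y_1,\quad X_0W_j,\quad Y_0Z_l,\quad W_{j+1}Z_{l+1},\quad W_{j+2}Y_2,\quad Z_{l+2}X_2;\label{e:edges}\\
(X_2,W_j,Z_{l+1}),\quad (Y_2,Z_l,W_{j+1}),\quad (X_0,Y_1,W_{j+2}),\quad (Y_0,X_1,Z_{l+2}).\label{e:faces}
\end{gather}
We say that it has \emph{type} $[jl]$. Exchanging $X$ with $Y$ and $W$ with $Z$ identifies $[jl]$ with $[lj]$. The mirror of type $[jl]$ is type $[(-j)(-l)]$. In the next lemma, a \emph{string} is a sequence of vertices in which each term is followed by its successor.

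\begin{lemma}\label{l:types}
Type $[00]$ does not occur. A tetrahedron of any other type $[jl]$ is invariant under $s$. In it,
\begin{equation}\label{e:firstpairs}
X_2s=Y_2,\qquad W_js=W_{j+1},\qquad Z_ls=Z_{l+1}.
\end{equation}
It is partitioned into the strings in the following table, and $s$ exchanges the pairs listed there.
\[
\begin{array}{c|l|lll}
\text{type}&\text{strings}&\multicolumn{3}{c}{\text{remaining pairs}}\\ \hline
{[11]}&(X,W),\ (Y,Z)&X_0\leftrightarrow Y_0,&Y_1\leftrightarrow Z_0,&W_0\leftrightarrow X_1\\
{[12]}&(Z,X,W),\ (Y)&X_0\leftrightarrow X_1,&Y_1\leftrightarrow Y_0,&W_0\leftrightarrow Z_1\\
{[22]}&(W,Y),\ (Z,X)&Y_1\leftrightarrow X_1,&W_1\leftrightarrow Y_0,&X_0\leftrightarrow Z_1\\
{[10]}&(X,W),\ (Y),\ (Z)&X_0\leftrightarrow Z_2,&Y_1\leftrightarrow X_1,&W_0\leftrightarrow Y_0\\
{[20]}&(W,Y),\ (X),\ (Z)&Y_1\leftrightarrow Z_2,&W_1\leftrightarrow X_1,&X_0\leftrightarrow Y_0
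\end{array}
\]
\end{lemma}

\begin{proof}
The edge $X_1Y_1$ gives $X_2s=Y_2$, and (\ref{e:reverse}) gives the rest of (\ref{e:firstpairs}). By (\ref{e:edges}), the equation $W_js=W_{j+1}$ is equivalent to the following condition:
\[
W_2^+W_0^-\text{ is an edge }\ (j=0),\qquad X^+=W\ \ (j=1),\qquad W^+=Y\ \ (j=2).
\]
Symmetrically, $Z_ls=Z_{l+1}$ says that $Z_2^+Z_0^-$ is an edge, that $Y^+=Z$, or that $Z^+=X$, for $l=0,1,2$ respectively. This gives the strings.

If $j=1$, then $X_0s=W_2ub=Z_{l+1}b$. If $j=2$, then $Y_1s=W_0ub=Z_{l+1}b$. The dart $Z_{l+1}b$ is $Z_2$, $Y_0$ or $X_1$ for $l=0,1,2$ respectively. This gives the first pair in each row. The other two follow from (\ref{e:reverse}) and (\ref{e:faces}).

In type $[00]$, the edge $W_1Z_1$ is a second $(1,1)$-edge, with respect to which the type is again $[00]$. So $V_1^+\rho=V_0^-$ for all four vertices $V$. The edges $X_0W_0$ and $X_2Z_2$ give $X_1^+s=W_1^+$ and $X_0^-s=Z_0^-$. As $\rho^3=1$,
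\[
Z_1^+\rho=Z_0^-=X_0^-s=X_1^+\rho s=W_1^+\rho^{-1}=W_0^-\rho .
\]
Hence $Z_1^+=W_0^-$, which is impossible because the indices differ.
\end{proof}

\begin{proposition}\label{p:classification}
Up to isomorphism there are eleven admissible sets, and $\Gamma_\infty$ is transitive on each. Nine have $24$ elements. These consist of two tetrahedra and are determined by the unordered pair of their types, which is one of
\begin{gather*}
[11][11],\quad [22][22],\quad [11][12],\quad [22][12],\quad [11][22],\quad [12][12],\\
[10][10],\quad [20][20],\quad [10][20].
\end{gather*}
The other two have $12$ elements. They are the images of $[10][10]$ and $[20][20]$ under index-preserving maps of $\Gamma$-sets.
\end{proposition}

\begin{proof}
By Lemma \ref{l:no11}, some tetrahedron has one of the five types in the table, and so does every tetrahedron with a $(0,2)$-edge. Note that a non-empty union of tetrahedra which is invariant under the successor map is $\Gamma$-invariant, and hence is all of $\Omega$.

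\medskip\noindent\emph{Case 1. Some tetrahedron $\Delta$ has type $[11]$, $[12]$ or $[22]$.}

Write its strings as $(A,\dots,B)$ and $(A',\dots,B')$, allowing the first and last vertices of a string to coincide. For each of the three types, (\ref{e:edges}) and the table show that
\begin{equation}\label{e:own}
B_0A'_2\ \text{ and }\ B'_0A_2\ \text{ are edges},
\end{equation}
and that $B_0s=A_1$ and $B'_0s=A'_1$. These last two equations say that
\begin{equation}\label{e:needed}
B_2^+A_0^-\ \text{ and }\ B_2'^{+}A_0'^{-}\ \text{ are edges}.
\end{equation}

Let $\Delta'$ be the tetrahedron containing $B_2^+A_0^-$. It has a $(0,2)$-edge, so it is $s$-invariant. By (\ref{e:own}) we have $B_1^+s=A_0'^{-}$, so $\Delta'$ contains both edges in (\ref{e:needed}). Types $[10]$ and $[20]$ have only one $(0,2)$-edge. Thus $\Delta'$ has type $[11]$, $[12]$ or $[22]$.

The vertices $B^+$ and $B'^{+}$ must be the first vertices of the two strings of $\Delta'$. Write these strings as $(E,\dots,F)$ and $(E',\dots,F')$, where $E=B^+$ and $E'=B'^{+}$. Comparing (\ref{e:needed}) with the edges (\ref{e:own}) of $\Delta'$ gives $F'^{+}=A$ and $F^+=A'$.

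Suppose that $\Delta'=\Delta$. If $E=A$, then $F'=B'$ and $B^+=A=B'^{+}$. If $E=A'$, then $F'=B$ and $A=B^+=A'$. Both are absurd. Hence $\Omega=\Delta\sqcup\Delta'$, and the successor map is the $8$-cycle
\begin{equation}\label{e:cycle1}
(A\cdots B\ \ E\cdots F\ \ A'\cdots B'\ \ E'\cdots F').
\end{equation}

Given the types, there are two ways of interleaving the strings. A tetrahedron of type $[11]$ or $[22]$ has an automorphism exchanging its strings, and this identifies the two. For $[12][12]$ they are identified by exchanging the tetrahedra. So each of the six unordered pairs of types gives at most one set.

\medskip\noindent\emph{Case 2. No tetrahedron has type $[11]$, $[12]$ or $[22]$.}

Passing to the mirror if necessary, take $\Delta$ of type $[10]$. The pairs $Z_0\leftrightarrow Z_1$, $Y_1\leftrightarrow X_1$ and $W_0\leftrightarrow Y_0$ say that
\begin{equation}\label{e:needed2}
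Z_2^+Z_0^-,\qquad Y_0^-X_0^-,\qquad W_2^+Y_2^+\qquad\text{are edges}.
\end{equation}
The edges $Y_0Z_0$ and $Z_2X_2$ give $Z_1^+s=Y_1^+$ and $Z_0^-s=X_0^-$.

Let $\Delta'$ be the tetrahedron containing $Z_2^+Z_0^-$, with vertices $X',Y',W',Z'$. It has type $[10]$ or $[20]$, and so has a unique $(0,2)$-edge. Thus $(Z^-,Z^+)$ is $(W',Y')$ for the first type and $(X',W')$ for the second. For both types the table gives $Z_1^+s=X'_1$ and $Z_0^-s=Y'_0$. Therefore $Y^+=X'$ and $X^-=Y'$. The last two edges in (\ref{e:needed2}) now give $Y^-=W^+=Z'$.

If $\Delta'\ne\Delta$, then $\Omega=\Delta\sqcup\Delta'$ and the successor map is
\begin{equation}\label{e:cycle2}
\begin{aligned}
&(X\ W\ Z'\ Y\ X'\ W'\ Z\ Y')&&\text{for }[10][10],\\
&(X\ W\ Z'\ Y\ X'\ Z\ W'\ Y')&&\text{for }[10][20].
\end{aligned}
\end{equation}
If $\Delta'=\Delta$, then $\Omega=\Delta$ and the successor map is $(X\ W\ Z\ Y)$. This set is obtained from $[10][10]$ by erasing the primes. Taking mirrors gives $[20][20]$ and its quotient.

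\medskip\noindent\emph{Existence.}

Take tetrahedra with the edges (\ref{e:edges}) and one of the successor maps just found, and define $a,b,c$ by (\ref{e:action}). Then $abc=1$, and $a,b,c,u,cu$ are fixed-point-free permutations of orders $3,3,3,2,3$. We claim that in each tetrahedron, $s=b^{-1}ub$ exchanges the six pairs of Lemma \ref{l:types}.

The computations in the proof of that lemma show that the edges and strings alone give the following pairs: $X_2\leftrightarrow Y_2$; $W_j\leftrightarrow W_{j+1}$; $Z_l\leftrightarrow Z_{l+1}$ when $l\ne0$; and the first pair in the row of the table. In Case 1, the other two pairs are equivalent to (\ref{e:needed}). This holds for both tetrahedra by (\ref{e:own}) and (\ref{e:cycle1}). For a tetrahedron of type $[10]$, the other three pairs are equivalent to (\ref{e:needed2}), which can be read off from (\ref{e:cycle2}). For the tetrahedron of type $[20]$ in $[10][20]$, they are equivalent to the presence of the edges $Y_2W_0$, $Z_0Y_0$ and $Z_2X_2$, and these are edges of $\Delta$. The remaining sets are quotients or mirrors of those just treated. This proves the claim.

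Thus $s$ takes each face to a different face, reversing its order. So $s\rho$ is a fixed-point-free involution, and hence so is $aubu$. By Lemma \ref{l:presentation} we have an action of $\Gamma$ with torsion-free stabilisers. The successor map is a single cycle, so $\Gamma_\infty$ is transitive.
\end{proof}

Since Proposition \ref{p:classification} also applies to infinite sets, it can be used to recognise the $3$-sphere.

\begin{proposition}\label{p:knots}
If $H\backslash\Gamma$ is an admissible set with $24$ elements, then $\HH^3/H$ is the complement of a knot in $S^3$ whose meridians are the $m_\gamma$. Up to mirror image this gives six knots, exactly three of which are achiral. No other knot complement is commensurable with $\O$.
\end{proposition}

\begin{proof}
Let $N\le H$ be the subgroup generated by the meridians. If $\gamma$ has index $0$, then $N\gamma\mu=Nm_\gamma\gamma=N\gamma$. So $N\backslash\Gamma$, with the index pulled back from $H\backslash\Gamma$, is admissible. By Proposition \ref{p:classification} it has at most $24$ elements, and so $N=H$.

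The manifold $\HH^3/H$ has one cusp, because $\Gamma=H\Gamma_\infty$. By (\ref{e:equivariance}) the meridians form a single conjugacy class in $H$. They are primitive peripheral elements, since $\mu$ is a primitive translation. Dehn filling along this slope therefore gives a closed simply connected manifold, which is $S^3$ by Perelman's theorem \cite{MT}.

Conversely, we saw that a knot complement commensurable with $\O$ gives an admissible set whose stabiliser is generated by its meridians. For the two sets with $12$ elements, the meridians lie in a subgroup of index $2$. So only the nine sets with $24$ elements occur.

These nine are pairwise non-isomorphic as $\Gamma$-sets. Indeed, the darts of index $0$ are exactly the fixed points of $\mu$, so the action determines the types. By Lemma \ref{l:commensurator}, an isometry conjugating one finite-index subgroup of $\Gamma$ to another lies in $\HG$. Mostow--Prasad rigidity and \cite{GL} now show that we have nine knot types in the oriented $3$-sphere, and that mirror sets correspond to mirror knots. The sets $[11][22]$, $[12][12]$ and $[10][20]$ are their own mirrors. The other six form three mirror pairs.
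\end{proof}

\section{AP knots}\label{s:AP}

Let $K$ be one of the knots of Proposition \ref{p:knots}, with group $H$ and admissible set $\Omega=H\backslash\Gamma=\Delta\sqcup\Delta'$. The APM property will follow from the next statement.

\begin{proposition}\label{p:tree}
Suppose that $H$ acts without inversions on a simplicial tree $\T$, and that each meridian fixes exactly one vertex. Then $H$ fixes a vertex.
\end{proposition}

Fix such an action, and let $d$ be the path metric on $\T$. We use the following standard fact: if $m$ is a meridian and $p\in\T$, then the fixed vertex of $m$ is the midpoint of the segment $[p,m^{\pm1}p]$.

\begin{lemma}\label{l:midpoint}
Let $x,y,w$ be meridians with fixed vertices $X,Y,W$, and put $k=xy^{-1}w$. If $kX=W$, then $Y$ is the midpoint of $[X,W]$, and
\[
yX=W,\qquad kW=X,\qquad kY=Y.
\]
\end{lemma}

\begin{proof}
The hypothesis says that $y$ takes $x^{-1}W$ to $wX$. If $X=W$, then $y$ fixes $X$, so $Y=X$ and we are done.

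Otherwise, $X$ is the midpoint of $[x^{-1}W,W]$ and $W$ is the midpoint of $[X,wX]$. So $x^{-1}W$, $X$, $W$, $wX$ are equally spaced, in this order, along a segment. The midpoint of this segment is $Y$, and $y$ carries one half of it onto the other. Hence $Y$ is the midpoint of $[X,W]$ and $yX=W$. Then $kW=xy^{-1}W=X$. Thus $k$ exchanges the ends of $[X,W]$ and fixes $Y$.
\end{proof}

For $\gamma\in\Gamma$, let $\varphi(\gamma)$ be the vertex fixed by $m_\gamma$. By (\ref{e:equivariance}),
\[
\varphi(h\gamma p)=h\varphi(\gamma)\qquad(h\in H,\ p\in\Gamma_\infty).
\]
We may therefore define the \emph{length} of the edge $\{H\gamma,H\gamma u\}$ of $\Omega$ to be $d(\varphi(\gamma),\varphi(\gamma u))$. Since $b\in\Gamma_\infty$,
\begin{equation}\label{e:length}
\text{the edge containing }H\gamma b^{-1}\text{ has length }d(\varphi(\gamma),\varphi(\gamma s)).
\end{equation}

\begin{lemma}\label{l:lengths}
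Let $\delta$ be the length of the $(1,1)$-edge of $\Delta$.

\noindent $(1)$ Suppose that $\Delta$ has type $[11]$, $[12]$ or $[22]$. Then all its edges have length at most $3\delta$, and the two edges $(\ref{e:own})$ have length $\delta$. One of the edges $(\ref{e:needed})$ has length $6\delta$ or $0$.

\noindent $(2)$ Suppose that $\Delta$ has type $[10]$ or $[20]$. Then its $(0,2)$-edge has length $\delta$, and the $(0,2)$-edge of $\Delta'$ has length at least $2\delta$. If $\delta=0$, then the three edges at $Z$ have a common length $\varepsilon$, the other edges of $\Delta$ have length $0$, and some edge at $Z'$ has length $2\varepsilon$.
\end{lemma}

\begin{proof}
Replacing $H$ by $rHr$ and transporting the action replaces $\Omega$ by its mirror without changing any length. So we may assume that $\Delta$ has type $[1l]$ with $l\in\{0,1,2\}$.

Lift $\Delta$ to a left coset of $\langle c,u\rangle$ in $\Gamma$. In this proof the symbols $X_i,Y_i,W_i,Z_i$ denote the lifted darts, which are elements of $\Gamma$. They still satisfy (\ref{e:edges}) and (\ref{e:faces}). Write $x,y,w,z$ for the meridians of the four lifted vertices, and $X,Y,W,Z$ for their fixed points in $\T$. The edge lengths of $\Delta$ are the distances between these four points, and $\delta=d(X,Y)$.

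Let $V$ be a lifted vertex with meridian $v=V_0\mu V_0^{-1}$. The identity $cb=\mu^{-1}c^2$ gives
\[
V_1b=v^{-1}V_2,\qquad V_2b^{-1}=vV_1 .
\]
Hence $X_2s=xX_1ub=xY_1b=gY_2$, where $g=xy^{-1}$. By (\ref{e:reverse}),
\begin{equation}\label{e:lifted}
W_2s=g^{-1}W_1,\qquad Z_ls=g^{-1}Z_{l+1}.
\end{equation}
On the other hand, $W_2s=wW_1ub=wX_0b$. So the element $k=gw$ satisfies
\[
kX_0b=W_1 .
\]
Applying $\varphi$ gives $kX=W$. By Lemma \ref{l:midpoint},
\begin{equation}\label{e:XYW}
Y\text{ is the midpoint of }[X,W],\qquad yX=W,\qquad kW=X .
\end{equation}

Next, $X_0b^{-1}=X_0b^2=k^{-1}W_1b=(wk)^{-1}W_2$. Since $W_0=X_0\rho^{-1}$, we get
\[
W_0s=X_0s\rho=(wk)^{-1}Z_{l+1}b\rho .
\]
Let $\ell$ be the length of the edge of $\Omega$ containing the dart $W_2^+$. By (\ref{e:length}) and (\ref{e:XYW}),
\begin{equation}\label{e:ell}
\ell=d\bigl(wkW,\varphi(Z_{l+1}b\rho)\bigr)=d\bigl(wX,\varphi(Z_{l+1}b\rho)\bigr).
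\end{equation}
When $l\ne0$, the vertex $W$ is the last of its string, so this edge is one of the edges (\ref{e:needed}).

\medskip\noindent\emph{Type $[11]$.} By (\ref{e:lifted}) we have $gZ_1=Z_2s=zZ_1ub=zY_0b$. Thus $k'=yx^{-1}z$ satisfies $k'Y_0b=Z_1$, and so $k'Y=Z$. By Lemma \ref{l:midpoint}, $X$ is the midpoint of $[Y,Z]$ and $k'X=X$. Hence $Z,X,Y,W$ lie in this order on a segment, with spacing $\delta$. In particular, the edges (\ref{e:own}), which are $W_0Y_2$ and $Z_0X_2$, have length $\delta$.

We also have $Z_2=zZ_1b=zk'Y_0b^2$, so $Z_2b\rho=zk'Y_0\rho=zk'X_1$. Therefore $\ell=d(wX,zX)$. The point $wX$ extends the segment by $2\delta$ beyond $W$, and $zX$ extends it by $\delta$ beyond $Z$. So $\ell=6\delta$.

\medskip\noindent\emph{Type $[12]$.} By (\ref{e:lifted}) we have $g^{-1}Z_0=Z_2s=zZ_1ub=zX_2b$. Thus $k'=gz$ satisfies $k'X_2b=Z_0$. It follows that $k'X=Z$ and, by (\ref{e:equivariance}), that $k'x=zk'$. Lemma \ref{l:midpoint} gives $yX=Z$ and $k'Z=X$. Comparing with (\ref{e:XYW}), we see that $Z=W$ in $\T$. So no edge of $\Delta$ is longer than $2\delta$, and the edges (\ref{e:own}), which are $W_0Y_2$ and $Y_0Z_2$, have length $\delta$.

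We also have $Z_0b=k'X_2b^{-1}=k'xX_1=zk'X_1$, so $Z_0b\rho=zk'Z_1$. Therefore $\ell=d(wX,zX)$. But $gwX=W=Z=gzX$, and so $\ell=0$.

\medskip\noindent\emph{Type $[10]$.} The $(0,2)$-edge of $\Delta$ is $W_0Y_2$, which has length $\delta$ by (\ref{e:XYW}). The $(0,2)$-edge of $\Delta'$ is $Z_2^+Z_0^-$. By (\ref{e:length}) and (\ref{e:lifted}), its length is
\[
d(Z,g^{-1}Z)=d(y^{-1}Z,x^{-1}Z).
\]
The points $X$ and $Y$ are the midpoints of $[Z,x^{-1}Z]$ and $[Z,y^{-1}Z]$. Convexity of the metric on a tree shows that this length is at least $2d(X,Y)=2\delta$.

If $\delta=0$, then $X=Y=W$ in $\T$, and the edges at $Z$ have length $\varepsilon=d(X,Z)$. Since $Z_1b\rho=z^{-1}Z_2\rho=z^{-1}Y_0$, equation (\ref{e:ell}) gives $\ell=d(X,z^{-1}X)=2\varepsilon$. By (\ref{e:cycle2}) we have $W^+=Z'$, so $\ell$ is the length of an edge at $Z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tree}]
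Apply Lemma \ref{l:lengths} to both $\Delta$ and $\Delta'$, marking the quantities for $\Delta'$ with a prime.

Suppose first that the types are among $[11]$, $[12]$, $[22]$. The edges (\ref{e:needed}) of each tetrahedron are the edges (\ref{e:own}) of the other. So $\delta'\in\{6\delta,0\}$ and $\delta\in\{6\delta',0\}$, which forces $\delta=\delta'=0$.

Suppose next that the types are among $[10]$, $[20]$. Then $\delta'\ge2\delta$ and $\delta\ge2\delta'$, so again $\delta=\delta'=0$. It follows that $\varepsilon'=2\varepsilon$ and $\varepsilon=2\varepsilon'$, and hence $\varepsilon=\varepsilon'=0$.

In both cases every edge of $\Omega$ has length $0$. So $\varphi$ is invariant under right multiplication by $u$, as well as by $\Gamma_\infty$. These generate $\Gamma$, so $\varphi$ is constant. Its value is fixed by $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The enumeration of the knots and part (1) follow from Proposition \ref{p:knots} and Lemma \ref{l:commensurator}.

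The cusp cross section of $\O$ is $S^2(3,3,3)$, so $K$ has hidden symmetries by \cite[Proposition 9.1]{NR}. The figure-eight knot is arithmetic, and the minimal orientable orbifold of the dodecahedral knots has cusp cross section $S^2(2,3,6)$ \cite[\S9]{NR}. This proves (2).

For (3), let $S$ be a connected closed essential surface in the exterior of $K$. It separates, and so expresses $H$ as a free product amalgamated along $\pi_1(S)$. Neither factor equals $\pi_1(S)$, for otherwise the corresponding side of $S$ would be a product \cite[Chapter 10]{He} and $S$ would be boundary-parallel. Hence $H$ acts on the Bass--Serre tree of the splitting \cite{Se} without inversions and without a fixed vertex.

Each meridian fixes a vertex, since $S$ misses the boundary torus. The meridians are all conjugate, so by Proposition \ref{p:tree} each fixes more than one vertex, and hence fixes an edge. Thus a meridian is conjugate into $\pi_1(S)$. In other words, $S$ carries an essential loop homotopic to a meridian of $K$.
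\end{proof}

\section{Minimal orbifolds which admit a reflection}\label{s:reflection}

We first recall what type $XO$ means; see the last case in the proof of \cite[Theorem 1.9]{BBCW}. The cusp cross section is $S^2(3,3,3)$, and the truncated orbifold has underlying space a ball. The reflection fixes a properly embedded disc $D$. The singular set has three vertices $p,q,x$, all lying in $D$. Its intersection with $D$ consists of an edge from the cusp to $p$, two edges from $p$ to $q$ which form a circle around $x$, and an edge from $q$ to $x$. On each side of $D$ there is one further edge, an unknotted arc from $x$ to the cusp.

The orbifold $\O$ is the double of $Q/\langle a\rangle$ along its mirrored boundary, and so has this form. The vertex $x$ comes from the vertex of $Q$ opposite the ideal one, the circle comes from the hexagon of edges, and the two arcs come from the axis of $a$. The two edges of the circle have labels $2$ and $3$.

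\begin{proof}[Proof of Theorem \ref{t:reflection}]
The knot $K$ has hidden symmetries by \cite[Lemma 2.1]{BBCW}, and $\O_{min}(K)$ is small by \cite[Corollary 3.3]{BBCW}. So by \cite[Theorem 1.9]{BBCW}, $\O_{min}(K)$ is tetrahedral or of type $Y333$, $Y244$ or $XO$.

In the tetrahedral case, $S^3\setminus K$ covers a reflection orbifold, and $K$ is dodecahedral by Theorem \ref{t:BBCW}. Orbifolds of type $Y244$ have cusp cross section $S^2(2,4,4)$, and no knot complement covers such an orbifold \cite[Theorem 1.1]{Ho3}. Type $Y333$ is among the stated exceptions.

It remains to consider type $XO$. The links of $x$ and $p$ are spherical. So the edge from $q$ to $x$ has label $2$, and the edges of the circle have labels $2$ and $n$, where $2\le n\le5$. The two ways of placing these labels give homeomorphic orbifolds.

Suppose that $n$ is even. Then linking number with the circle defines a surjection $\pi_1^{orb}(\O_{min}(K))\to\Z/2$ which kills the cusp group. It kills a meridian, and hence the knot group. This is impossible, because the cusp group and the knot group together generate $\pi_1^{orb}(\O_{min}(K))$. (This is the cusp killing argument of \cite[\S2]{Ho1}.)

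If $n=5$, then $\O_{min}(K)=\O_5$. If $n=3$, then $\O_{min}(K)=\O$, and $K$ is one of the six knots of Theorem \ref{t:main}.
\end{proof}

\end{document}
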